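# Rigid nilpotent orbits and sheets in good characteristic: a proof by specialisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Premet and Stewart proved that the rigid nilpotent orbits of an exceptional Lie algebra, and the distribution of its nilpotent orbits among sheets, are the same in good characteristic as over $\mathbb C$. Their proof uses case analysis and computer calculations. We give a short proof, uniform in the root system, from the fact that the flag scheme is projective over $\mathbb Z$.

## 1. Introduction

Let $G_k$ be a connected reductive group over an algebraically closed field $k$ of good characteristic. Let $G_{\mathbb C}$ be the complex group with the same root datum. The nilpotent orbits in their Lie algebras $\mathfrak g_k$ and $\mathfrak g_{\mathbb C}$ are labelled by the same weighted Dynkin diagrams.

**Theorem 1.** *Lusztig–Spaltenstein induction has the same effect on labels over $k$ as over $\mathbb C$. In particular, a nilpotent orbit of $\mathfrak g_k$ is rigid if and only if the orbit of $\mathfrak g_{\mathbb C}$ with the same label is rigid.*

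A *sheet* is an irreducible component of one of the sets $\mathfrak g_{(m)}=\{x\in\mathfrak g:\dim G_x=m\}$.

**Theorem 2.** *Assume also that the differentials of the simple roots are linearly independent over $k$. Then there is a dimension-preserving bijection between the sheets of $\mathfrak g_k$ and those of $\mathfrak g_{\mathbb C}$, which respects their parametrisation by Levi subgroups and rigid orbits. Each sheet contains exactly one nilpotent orbit, and corresponding sheets contain orbits with the same label.*

The extra assumption holds for every simple exceptional group in good characteristic, since its Cartan matrix is invertible over $k$. It also holds under the "standard hypotheses" of [PS] (see §4). In these cases $\dim G_x=\dim\mathfrak g_x$, so either centraliser may be used to define sheets. Thus Theorems 1 and 2 contain the two main results of [PS] on rigid orbits and sheets, Theorems 1.3 and 1.4 there.

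**Previous work.** Over $\mathbb C$, sheets were described by Borho and Kraft [BK, Bo]. Induction in the exceptional types was computed by Elashvili and rechecked by de Graaf and Elashvili [dGE]. For unipotent classes, Lusztig and Spaltenstein [LS] related induction to Springer representations, and Spaltenstein [Sp1] compared different characteristics using the explicit classification. The general theory of sheets of Lie algebras in positive characteristic is developed in [Sp2, PS, Su].

The comparison with $\mathbb C$ for exceptional Lie algebras is due to Premet and Stewart [PS]. Their proof uses:

- a rigidity criterion involving $\mathfrak g_e/[\mathfrak g_e,\mathfrak g_e]$, and GAP calculations of this quotient;
- a study of optimal cocharacters in regular subgroups;
- an orbit-by-orbit inspection of tables;
- GAP calculations of the Jordan blocks of the representatives listed in [dGE].

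Topley [To, Theorem 4.2] stated the comparison of induction for all simple types. He deduced it from [PS] for exceptional groups and from partition formulas for classical groups. I have found no case-free proof in the literature.

**What is new.** The contribution is the proof. The statement that one orbit induces to another is an equality $G\cdot V=G\cdot U$, where $U$ and $V$ are Borel-stable subspaces defined over $\mathbb Z$. Each of the two inclusions passes from $\mathbb C$ to $k$ by elimination theory. This proves Theorem 1 in §3, without tables, computation, Springer theory or dimension counts. The only input on nilpotent orbits is the labelling, which is needed to state the theorem.

Theorem 2 follows from Theorem 1 and Borho's description of sheets. We prove that description in §4, so no result of [PS] is used. The paper [PS] also tabulates reachability and the Panyushev property (its Theorems 1.1 and 1.2). We neither use nor reprove those calculations.

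## 2. Labels and induction

Let $\mathbf G$ be the split reductive group scheme over $\mathbb Z$ with the given root datum. Fix a split maximal torus and a Borel subgroup $\mathbf T\subset\mathbf B$. Write $\Phi\supset\Phi^+\supset\Pi$ for the roots, positive roots and simple roots, and $W$ for the Weyl group. Let $e_\alpha$ generate the $\alpha$-root space of $\mathfrak g_{\mathbb Z}=\operatorname{Lie}\mathbf G$. A subscript $K$ denotes base change to an algebraically closed field $K$, and a dot denotes the adjoint action.

For $I\subset\Pi$, let $P_I=L_IN_I$ be the standard parabolic subgroup, and let $\Phi_I$ be the root system of $L_I$. Let $D:I\to\{0,1,2\}$ be the weighted Dynkin diagram of a nilpotent orbit of $\mathfrak l_{I,\mathbb C}$. Extend $D$ additively to $\Phi_I$, and put
$$U(I,D)=\bigoplus_{\alpha\in\Phi_I,\ D(\alpha)\ge2}\mathbb Z e_\alpha .$$

Orbits are labelled as follows. Over $\mathbb C$ this is the Dynkin–Kostant classification. For good characteristic see [Pr, §2, in particular Theorems 2.3, 2.6 and 2.7], or the account in [Ta, §3].

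> **Labelling.** Let $K$ have characteristic zero or good characteristic. For each $D$, the set $L_{I,K}\cdot U(I,D)_K$ is the closure of a single nilpotent orbit $\mathcal O_K(I,D)$. The map $D\mapsto\mathcal O_K(I,D)$ is a bijection onto the set of nilpotent orbits in $\mathfrak l_{I,K}$. The dimension of $\mathcal O_K(I,D)$ does not depend on $K$.

Equivalently, $\mathcal O_K(I,D)$ is the orbit that meets $U(I,D)_K$ densely. The assertion about dimensions is used only in §4.

Over such a field, let $P=LN$ be a Levi decomposition of a parabolic subgroup of $G$, and let $\mathcal O\subset\mathfrak l$ be a nilpotent $L$-orbit. The set $G\cdot(\overline{\mathcal O}+\mathfrak n)$ is irreducible and consists of nilpotent elements. It is closed because $\overline{\mathcal O}+\mathfrak n$ is closed and $P$-stable, and $G/P$ is complete. The *induced orbit* is its dense orbit:
$$\overline{\operatorname{Ind}_P^G\mathcal O}=G\cdot(\overline{\mathcal O}+\mathfrak n).\tag{1}$$
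A nilpotent orbit is *rigid* if it is not induced from any $P\ne G$. Every pair $(P,L)$ is conjugate to some $(P_I,L_I)$, so it suffices to consider standard parabolic subgroups.

## 3. Proof of Theorem 1

Write $\beta\ge\alpha$ if $\beta-\alpha$ is a nonnegative combination of simple roots. By an *ideal* we mean a lattice $\bigoplus_{\alpha\in\Psi}\mathbb Ze_\alpha$, where $\Psi\subset\Phi^+$ is upward closed for this order.

Ideals are $\mathbf B$-stable. Indeed, $\mathbf T$ preserves each root space, and the root subgroup of a positive root $\gamma$ sends $e_\alpha$ to combinations of the $e_{\alpha+i\gamma}$ with $i\geq 0$.

**Lemma 3.** *Let $U$ and $V$ be ideals. If $G_{\mathbb C}\cdot V_{\mathbb C}\subset G_{\mathbb C}\cdot U_{\mathbb C}$, then $G_K\cdot V_K\subset G_K\cdot U_K$ for every algebraically closed field $K$.*

*Proof.* Regard $V$ as the affine space $\operatorname{Spec}\mathbb Z[t_1,\dots,t_r]$. Since $U$ is a $\mathbf B$-stable direct summand of $\mathfrak g_{\mathbb Z}$, its translates $g\cdot U$ form a subbundle of the trivial bundle with fibre $\mathfrak g_{\mathbb Z}$ on $\mathbf G/\mathbf B$. Hence
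$$Y=\{(g\mathbf B,x):x\in g\cdot U\}\subset(\mathbf G/\mathbf B)\times V$$
is a closed subscheme. The scheme $\mathbf G/\mathbf B$ is projective over $\mathbb Z$, and its geometric fibres are the flag varieties $G_K/B_K$ [SGA3, XXII, 5.8.3]. So the image of $Y$ in $V$ is closed. Let it be defined by $f_1,\dots,f_s\in\mathbb Z[t_1,\dots,t_r]$.

The fibre of $Y$ over $x\in V_K$ is nonempty exactly when it has a $K$-point, that is, when $x\in G_K\cdot U_K$. Therefore, for every $K$,
$$V_K\cap (G_K\cdot U_K)=\{x\in V_K:f_1(x)=\dots=f_s(x)=0\}.$$
By hypothesis the $f_i$ vanish on $V_{\mathbb C}=\mathbb C^r$, so they are zero polynomials. Thus $V_K\subset G_K\cdot U_K$. ∎

*Proof of Theorem 1.* Given $(I,D)$, let $E$ be the diagram for which
$$\operatorname{Ind}_{P_I}^G\mathcal O_{\mathbb C}(I,D)=\mathcal O_{\mathbb C}(\Pi,E).$$
We must prove the same equality over $k$. Put
$$V=U(I,D)\oplus\bigoplus_{\alpha\in\Phi^+\setminus\Phi_I}\mathbb Ze_\alpha,\qquad U=U(\Pi,E).$$
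Both are ideals, because $D$ and $E$ are nonnegative on simple roots and $\Phi^+\setminus\Phi_I$ is upward closed.

Let $K$ be $\mathbb C$ or $k$. Since $L_I$ normalises $\mathfrak n_I$, we have $L_{I,K}\cdot V_K=\overline{\mathcal O_K(I,D)}+\mathfrak n_{I,K}$. So (1) and the labelling give
$$G_K\cdot V_K=\overline{\operatorname{Ind}_{P_I}^G\mathcal O_K(I,D)},\qquad G_K\cdot U_K=\overline{\mathcal O_K(\Pi,E)}.$$
These two sets are equal for $K=\mathbb C$. By Lemma 3, applied once in each direction, they are equal for $K=k$. Orbits with the same closure coincide, so
$$\operatorname{Ind}_{P_I}^G\mathcal O_k(I,D)=\mathcal O_k(\Pi,E).$$

As $(I,D)$ runs over the pairs with $I\ne\Pi$, the same labels are therefore induced over both fields. The remaining labels are those of the rigid orbits. ∎

## 4. Proof of Theorem 2

Let $K$ be $\mathbb C$ or $k$, and omit the subscript $K$. We assume that the $d\alpha$, $\alpha\in\Pi$, are linearly independent on $\mathfrak t$. Over $\mathbb C$ this is automatic.

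The assumption follows from the standard hypotheses, which require good characteristic, a simply connected derived group and a nondegenerate invariant form $\kappa$ on $\mathfrak g$. In that case the elements $h_\alpha=[e_\alpha,e_{-\alpha}]$, $\alpha\in\Pi$, are independent, $\kappa$ is nondegenerate on $\mathfrak t$, and $\kappa(\,\cdot\,,h_\alpha)=\kappa(e_\alpha,e_{-\alpha})\,d\alpha$ on $\mathfrak t$.

A *pair* $(L,\mathcal O)$ consists of a Levi subgroup and a nilpotent orbit in its Lie algebra. Put $m(L,\mathcal O)=\dim L-\dim\mathcal O$. We use three basic facts.

**(a)** If $x=x_s+x_n$ is a Jordan decomposition, then $G_x=G_{x_s}\cap G_{x_n}$. In characteristic zero or good characteristic, $G_{x_s}^\circ$ is a Levi subgroup. For $x_s\in\mathfrak t$, its roots are the $\beta$ with $d\beta(x_s)=0$. See [St, §3] and [Sp2].

**(b)** The centre $\mathfrak z(\mathfrak l_I)$ has dimension $\dim T-|I|$, and
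$$\mathfrak z(\mathfrak l_I)^{\rm reg}=\{z\in\mathfrak z(\mathfrak l_I):G_z^\circ=L_I\}$$
is open and dense in it. To see this, recall that in good characteristic the nonzero coefficients of a root with respect to $\Pi$ remain nonzero in $K$. So no $d\beta$ is zero, and $\mathfrak z(\mathfrak l_I)=\bigcap_{\alpha\in I}\ker d\alpha\subset\mathfrak t$. For the same reason, $d\beta$ vanishes on this space only if $\beta\in\Phi_I$.

**(c)** Induction preserves codimension: $m(G,\operatorname{Ind}_P^G\mathcal O)=m(L,\mathcal O)$. Over $\mathbb C$ this is [CM, Theorem 7.1.1]. It follows over $k$ from Theorem 1, because orbits with the same label have the same dimension. The same holds with $G$ replaced by any Levi subgroup.

For a pair with $m=m(L,\mathcal O)$, define
$$J(L,\mathcal O)=G\cdot(\mathfrak z(\mathfrak l)^{\rm reg}+\mathcal O),\qquad S(L,\mathcal O)=\overline{J(L,\mathcal O)}\cap\mathfrak g_{(m)}.$$
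The following description of sheets is known, and its proof follows the method of [BK, Bo].

**Proposition 4.** *The map $(L,\mathcal O)\mapsto S(L,\mathcal O)$ is a bijection from the conjugacy classes of pairs with $\mathcal O$ rigid in $\mathfrak l$ onto the set of sheets. For every pair,*
$$\dim S(L,\mathcal O)=\dim G-m(L,\mathcal O)+\dim\mathfrak z(\mathfrak l),\tag{2}$$
*and the nilpotent elements of $S(L,\mathcal O)$ form the orbit $\operatorname{Ind}_P^G\mathcal O$, where $P=LN$ is any parabolic subgroup with Levi factor $L$.*

*Proof.* By (a), the finitely many irreducible sets $J(L,\mathcal O)$ cover $\mathfrak g$, and each lies in $\mathfrak g_{(m)}$ for $m=m(L,\mathcal O)$. So the sheets are the maximal sets among the $S(L,\mathcal O)$.

*Step 1: dimension.* Fix $e\in\mathcal O$. The map $(g,z)\mapsto g\cdot(z+e)$ sends $G\times\mathfrak z(\mathfrak l)^{\rm reg}$ onto $J(L,\mathcal O)$. A semisimple orbit meets $\mathfrak z(\mathfrak l)$ in a finite set. Each fibre is therefore a finite union of cosets of stabilisers of dimension $m$. This gives (2).

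*Step 2: closure and nilpotent elements.* We claim that
$$\overline{J(L,\mathcal O)}=G\cdot(\mathfrak z(\mathfrak l)+\overline{\mathcal O}+\mathfrak n).\tag{3}$$
The right side contains $J(L,\mathcal O)$, and it is closed because $G/P$ is complete. Conversely, let $x\in\mathfrak z(\mathfrak l)^{\rm reg}+\mathcal O$. By (a), $G_x^\circ\subset L$, so the stabiliser of $x$ in $N$ is finite. Hence $N\cdot x$ is dense in $x+\mathfrak n$. Thus the left side contains $\mathfrak z(\mathfrak l)^{\rm reg}+\mathcal O+\mathfrak n$, and (3) follows from (b).

The projection $\mathfrak p\to\mathfrak l$ preserves Jordan decompositions. So an element $z+e+n$ of $\mathfrak z(\mathfrak l)+\overline{\mathcal O}+\mathfrak n$ is nilpotent exactly when $z=0$. By (1), the nilpotent elements of (3) form the closure of $\operatorname{Ind}_P^G\mathcal O$. By (c), those in $\mathfrak g_{(m)}$ form the induced orbit itself.

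*Step 3: if $\mathcal O$ is not rigid, then $S(L,\mathcal O)$ is not maximal.* Write $\mathcal O=\operatorname{Ind}_Q^L\mathcal O'$, where $Q=MN'$ is a proper parabolic subgroup of $L$. Then $QN$ is parabolic in $G$ with Levi factor $M$. Since $\mathfrak z(\mathfrak l)\subset\mathfrak z(\mathfrak m)$, formula (1) gives
$$\mathfrak z(\mathfrak l)+\overline{\mathcal O}+\mathfrak n\ \subset\ L\cdot(\mathfrak z(\mathfrak m)+\overline{\mathcal O'}+\mathfrak n'+\mathfrak n).$$
By (3) and (c), $S(L,\mathcal O)\subset S(M,\mathcal O')$. The inclusion is strict by (2) and (b).

*Step 4: if $\mathcal O$ is rigid and $S(L,\mathcal O)\subset S(M,\mathcal O')$, then the two pairs are conjugate.* The inclusion forces $m(L,\mathcal O)=m(M,\mathcal O')$. Let $Q=MN'$ now be a parabolic subgroup of $G$. By (3), there is an element $x\in J(L,\mathcal O)$ in the $Q$-stable set $\mathfrak z(\mathfrak m)+\overline{\mathcal O'}+\mathfrak n'$.

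The semisimple element $x_s\in\mathfrak q$ lies in the Lie algebra of a torus of $Q$ [Bor, 11.8], and every such torus is $Q$-conjugate into $M$. We may therefore assume $x_s\in\mathfrak m$. Projecting to $\mathfrak m$ then shows that
$$x_s\in\mathfrak z(\mathfrak m),\qquad x_n\in\overline{\mathcal O'}+\mathfrak n'.$$

Replace $(L,\mathcal O)$ by a conjugate so that $L=G_{x_s}^\circ$ and $\mathcal O=L\cdot x_n$. Then $M\subset L$, and $Q\cap L$ is a parabolic subgroup of $L$ with Levi factor $M$. As $x_n\in\mathfrak l$, we have $x_n\in\overline{\mathcal O'}+(\mathfrak n'\cap\mathfrak l)$. Hence $\mathcal O$ lies in the closure of $\operatorname{Ind}_{Q\cap L}^L\mathcal O'$. By (c) these two orbits have the same dimension, so they are equal. Rigidity gives $M=L$ and $\mathcal O'=\mathcal O$.

Steps 3 and 4 show that $S(L,\mathcal O)$ is a sheet exactly when $\mathcal O$ is rigid, and that it then determines the pair up to conjugacy. ∎

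*Proof of Theorem 2.* Every pair is conjugate to some $(L_I,\mathcal O_K(I,D))$. By Theorem 1, applied to $L_I$, the rigidity of $\mathcal O_K(I,D)$ does not depend on $K$.

Conjugacy of such pairs does not depend on $K$ either. An element conjugating $L_I$ to $L_{I'}$ can be multiplied by an element of $L_{I'}$ so that it normalises $T$ and sends $B\cap L_I$ to $B\cap L_{I'}$. It then represents some $w\in W$ with $wI=I'$. A representative of any such $w$ sends $L_I$ to $L_{I'}$ and $U(I,D)_K$ to $U(I',D\circ w^{-1})_K$. So the pairs attached to $(I,D)$ and $(I',D')$ are conjugate exactly when $wI=I'$ and $D'=D\circ w^{-1}$ for some $w\in W$.

By Proposition 4, the rule
$$S(L_{I,k},\mathcal O_k(I,D))\longmapsto S(L_{I,\mathbb C},\mathcal O_{\mathbb C}(I,D)),$$
with $D$ the label of a rigid orbit, is therefore a well-defined bijection of sheets. It preserves dimension by (2) and (b). The unique nilpotent orbits in these two sheets are induced from $\mathcal O_k(I,D)$ and $\mathcal O_{\mathbb C}(I,D)$. They have the same label by Theorem 1. ∎

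In particular, for exceptional groups in good characteristic, the rigid orbits and the distribution of nilpotent orbits among sheets can be read from the complex tables of [dGE].
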